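\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{The diameter of spaces of semi-directed level-$1$ networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several methods for inferring reticulate evolutionary histories search through the semi-directed level-$1$ networks with $n$ leaves and $k$ reticulations. Linz and Wicke introduced the cut edge transfer (CET) to traverse this space. They proved that any two of its networks are at most $10n+4k$ CETs apart, where intermediate networks need only be almost level-$1$ if $k=n-1$. Here, we determine the diameter up to a small additive constant: for all $1\leq k\leq n-1$, it lies between $n+k-1$ and $n+k+4$. The lower bound is the exact value for $k=1$ and for $k=n-1$. It is not always exact, since the diameter is $n+2$ for $k=2$ and $n\geq 4$. We also show that, for every $n\geq 2$, the space with $k=n-1$ is disconnected if all intermediate networks must be level-$1$. The bounds $n+k-1$ and $n+k+4$ hold for rooted level-$1$ networks as well.
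\end{abstract}

\section{Introduction}
Evolutionary histories that involve hybridization or gene transfer are modeled by phylogenetic networks. In many statistical models the data do not reveal where such a network is rooted. One therefore works with semi-directed networks, in which only the edges that enter a reticulation carry a direction. Inference methods such as SNaQ~\cite{SolisLemus2016} and PhyNEST~\cite{Kong2022} concentrate on level-$1$ networks, whose cycles are vertex disjoint, and they look for a good network by repeatedly rearranging the current one. It is then natural to ask whether the rearrangements connect the search space and, if so, how many are needed in the worst case. This number is the diameter of the space.

For trees on $n$ leaves, the diameter under subtree prune and regraft is $n-\Theta(\sqrt n)$. This is due to Ding, Gr\"unewald, and Humphries~\cite{Ding2011} for unrooted trees and to Atkins and McDiarmid~\cite{Atkins2019} for rooted trees. Connectedness and diameter bounds are also known for many spaces of unrooted networks (e.g.,~\cite{Francis2018,Huber2016,Janssen2019}) and rooted networks (e.g.,~\cite{Bordewich2017,Janssen2018}), with other moves and other intermediate networks than those considered here. For semi-directed networks, Linz and Wicke~\cite{LW} introduced the cut edge transfer (CET), which prunes a subnetwork at a cut edge and regrafts it elsewhere. Their main theorem~\cite[Theorem 5.1]{LW} says that the semi-directed level-$1$ networks with $n$ leaves and $k$ reticulations are connected under CET if $k\leq n-2$. For the maximum value $k=n-1$, they are connected through so-called almost level-$1$ networks. The proof transforms both networks into a standard form and bounds the diameter by $10n+4k$. We are not aware of a later improvement of this bound.

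In this paper, we prove that the diameter $\Delta_s(n,k)$ of this space satisfies
\[
n+k-1\;\leq\;\Delta_s(n,k)\;\leq\; n+k+4\qquad\text{for all } 1\leq k\leq n-1.
\]
In particular, the term of order $\sqrt n$ that is present for trees disappears with the first reticulation. We show that the lower bound is the exact value at both ends of the range, that is, for $k=1$ and $k=n-1$. One might expect it to be exact throughout, but this is false: $\Delta_s(n,2)=n+2$ for all $n\geq 4$. Lastly, Linz and Wicke observed that almost level-$1$ networks cannot be avoided if $n=2$ and $k=1$. We show that the same holds whenever $k=n-1$.

Our upper bound does not use a standard form. We pair the cycles of the two networks and try to move each leaf and each cycle once, directly to its destination. Since cycles must not become too short, some of these moves may wait for each other in a circular fashion, and each such deadlock costs one additional move. The same effect is familiar from sorting a permutation by star transpositions~\cite{Akers1989} (see also~\cite{Biniaz2019}), where it raises the diameter by a factor of about $3/2$. Our main work is to pair the cycles so that the net cost of all deadlocks is constant and no subnetwork is ever regrafted onto itself. The lower bound tracks the edges that a sequence of moves leaves uncut, in the spirit of agreement forests~\cite{Allen2001,Bordewich2005}.

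The paper proceeds as follows. Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:CET}, we recall the CET and reduce the construction of CET sequences to a problem about moving items between compartments. We solve this problem for rooted networks in Section~\ref{sec:rooted}. Section~\ref{sec:semi} contains the lower bounds and the results for semi-directed networks, and Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}
We fix a set $X$ of size $n\geq 2$. Our definitions of networks and of moves are those of~\cite{LW}.

\medskip
\noindent{\bf Phylogenetic networks.}
A {\em rooted network} on $X$ is an acyclic directed graph, possibly with parallel edges, that has four types of vertices. There is one {\em root} $\rho$, of in-degree zero and out-degree one. The {\em leaves} have in-degree one and out-degree zero, and they form the set $X$. Every other vertex is a {\em tree vertex}, of in-degree one and out-degree two, or a {\em reticulation}, of in-degree two and out-degree one.

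Given a rooted network $N_r$, undirect every edge that does not enter a reticulation, delete $\rho$, and suppress its former neighbor. The result $N_s$, which may contain a loop, is a {\em semi-directed network}, and $N_r$ is a {\em rooted partner} of $N_s$. A {\em cycle} of a network is a cycle of its underlying graph.

\medskip
\noindent{\bf Level-$1$ networks.}
A rooted network is {\em almost level-$1$} if its cycles are pairwise vertex disjoint and at most one of them has length two. It is {\em level-$1$} if, in addition, no cycle has length two. In both cases, each cycle contains exactly one reticulation, its {\em sink}, and exactly one vertex that is entered by an edge outside the cycle, its {\em source}. The number of cycles equals the number of reticulations. A semi-directed network is {\em (almost) level-$1$} if one of its rooted partners is.

\medskip
\noindent{\bf Items and compartments.}
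Let $N$ be a rooted almost level-$1$ network with $k$ cycles. The {\em items} of $N$ are its $n$ leaves and its $k$ cycles. We distribute them among $2k+1$ {\em compartments}: the {\em root compartment} and, for each cycle $C$, a {\em side compartment} $C^0$ and a {\em sink compartment} $C^1$.

For an item $a$, start at $a$ if it is a leaf and at its source otherwise. Walk backwards along edges until the root or a vertex of another cycle is reached. We call the resulting path the {\em stem} of $a$. The item $a$ {\em lies in} the root compartment if the walk stops at $\rho$, in $C^1$ if it stops at the sink of $C$, and in $C^0$ if it stops at another vertex of $C$. In the last two cases, $C$ is the {\em parent} of $a$ and $a$ is a {\em child} of $C$. The words parent, child, and descendant always refer to this relation between items.

The root compartment and the sink compartments are never empty, and $C^0$ is empty precisely if $C$ has length two. A compartment is {\em crowded} if it contains at least two items. Comparing the numbers of items and compartments, we see that a level-$1$ network satisfies $k\leq n-1$, and that it has a crowded compartment if and only if $k\leq n-2$.

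The {\em shape} of a compartment is the union of the stems of its items, together with $C$ if the compartment is $C^0$. The lower end of each stem is labeled by its item. A network is determined by the shapes of its compartments. The {\em restriction} of a shape to a non-empty set $A$ of its items is obtained by keeping only the stems of the items in $A$, and $C$ in the case of $C^0$, and then suppressing all vertices of in-degree one and out-degree one. The restriction to a single item does not depend on the shape. It is a $3$-cycle with a pendant edge for a side compartment and a single edge otherwise.

\section{Cut edge transfers}\label{sec:CET}
Let $e=(u,v)$ be a cut edge of a rooted network such that $u$ is a tree vertex. A {\em cut edge transfer (CET)} deletes $e$, suppresses $u$, subdivides an edge of the component not containing $v$ with a vertex $u'$, and adds the edge $(u',v)$. The component containing $v$ is the {\em pruned part}.

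In a semi-directed network, a CET applies the same operation to a cut edge $\{u,v\}$ and adds the edge $\{u',v\}$. Here $u$ must be neither a leaf nor a reticulation. Moreover, some rooted partner must contain either the edge $(u,v)$ or three cut edges $(\rho,t)$, $(t,u)$, and $(t,v)$. In particular, a CET never deletes an edge that is incident with a reticulation. The reticulations are unchanged, and the cycle edges at a reticulation remain directed into it. In both settings, every CET can be reversed by a CET~\cite[Section 3]{LW}.

Let $N$ and $N'$ be level-$1$ networks on $X$ with $k$ reticulations, both rooted or both semi-directed. We write $d(N,N')$ for the least number of CETs that transform $N$ into $N'$ when all intermediate networks are required to be
\begin{itemize}
\item level-$1$ if $k\leq n-2$, and
\item almost level-$1$ if $k=n-1$.
\end{itemize}
These are the two settings of~\cite[Theorem 5.1]{LW}. The {\em diameter} is the maximum of $d(N,N')$ over all such pairs. We denote it by $\Delta_r(n,k)$ for rooted networks and by $\Delta_s(n,k)$ for semi-directed networks.

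\begin{lemma}[{\cite[Lemma 5.2]{LW}}]\label{l:partner}
If two rooted almost level-$1$ networks are one CET apart, then their semi-directed networks are isomorphic or one CET apart.
\end{lemma}

Thus the distance between two semi-directed level-$1$ networks is at most the distance between any two level-$1$ rooted partners. In particular, $\Delta_s(n,k)\leq\Delta_r(n,k)$.

We next show that shapes can be ignored when constructing CET sequences. Let $N$ and $N'$ be rooted level-$1$ networks on $X$ with $k$ cycles. Identify their cycles by some bijection, so that both networks have the same items and compartments. A {\em placement} assigns a compartment to each item, and thereby a parent to each item outside the root compartment. A {\em step} moves one item to a compartment, which may be the one it is already in. A {\em plan} is a sequence of steps from the placement of $N$ to that of $N'$ with the following properties.
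\begin{enumerate}
\item[(P1)] In each placement, repeatedly passing from any item to its parent leads to an item in the root compartment.
\item[(P2)] If $k\leq n-2$, no placement has an empty compartment. If $k=n-1$, each placement has at most one empty compartment, and this is a side compartment.
\item[(P3)] Each compartment contains at most one item that is never moved.
\end{enumerate}

\begin{lemma}\label{l:plan}
If there is a plan with $\ell$ steps, then $d(N,N')\leq\ell$.
\end{lemma}

\begin{proof}
Call an item {\em settled} once the plan does not move it again. We realize each step by at most one CET and maintain the following invariant. For each compartment that contains settled items, its current shape and its shape in $N'$ have the same restriction to these items. By (P3), this holds initially.

Consider a step that moves $a$ to the compartment $s$. If $a$ is already the only item of $s$, we do nothing. Otherwise, by (P2), $a$ lies in a crowded compartment or in a side compartment. Hence the lowest edge of its stem is a cut edge whose tail is a tree vertex, and we prune at this edge. This does not affect any restriction to settled items. By (P1), $s$ is not a compartment of $a$ or of a descendant of $a$. So we may regraft onto any edge of the shape of $s$.

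Let $A$ be the set of items that were settled in $s$ before the step. If $A$ is empty or $a$ is moved again later, we choose the edge arbitrarily. Otherwise, consider the shape of $s$ in $N'$. Its restriction to $A\cup\{a\}$ arises from its restriction to $A$ by attaching $a$ to some edge. By the invariant, this edge corresponds to a path in the current shape of $s$, and we regraft onto an edge of that path. In all cases, the invariant is preserved.

The cycles stay vertex disjoint, so (P2) shows that all intermediate networks are permitted. In the end all items are settled, and the network is $N'$.
\end{proof}

\section{Diameter of rooted level-$1$ networks}\label{sec:rooted}
In this section, $N$ and $N'$ are rooted level-$1$ networks on $X$ with $k\geq 1$ cycles each. We construct a bijection between their cycles that admits a short plan. The upper bounds of the next section rest on this construction.

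\subsection{Matchings and deadlocks}
A {\em matching} is a bijection between some cycles of $N$ and some cycles of $N'$. It is {\em complete} if it covers all cycles. When $C$ is matched with $D$, we identify $C$ with $D$, $C^0$ with $D^0$, and $C^1$ with $D^1$. The leaves and the root compartment are always common to both networks.

The {\em link graph} of a matching has the items and compartments of both networks as its vertices. It has an arc $s\to a$ if $a$ is the only item of the compartment $s$ in $N$, and an arc $a\to s$ if $a$ is the only item of $s$ in $N'$. All in-degrees and out-degrees are at most one. So each component is a directed path or a directed cycle, and we call the latter a {\em circuit}. A circuit is {\em trivial} if it contains one item and a {\em deadlock} if it contains at least two.

We use the following two observations throughout. First, an unmatched cycle of $N$ has no outgoing arc and its compartments have no incoming arc. Symmetrically, an unmatched cycle of $N'$ has no incoming arc and its compartments have no outgoing arc. Second, matching a further pair $C,D$ preserves all circuits, and every new circuit contains one of the three vertices $C$, $C^0$, and $C^1$.

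The first lemma says that, apart from (P1), each deadlock costs one step.

\begin{lemma}\label{l:schedule}
Let $k\leq n-2$. Fix a complete matching with $\delta$ deadlocks, and choose on each deadlock a compartment, called its {\em gate}. Let $h$ be an item in a crowded compartment of $N$. Let $F$ be a set of cycles other than $h$ that lie in pairwise different compartments, each in the same one in $N$ as in $N'$. Then there is a sequence of at most $n+k-|F|+\delta$ steps from the placement of $N$ to that of $N'$ that satisfies {\em (P2)} and {\em (P3)}. It moves each item other than $h$ at most once, and it moves $h$ only to gates and to its compartment in $N'$.
\end{lemma}

\begin{proof}
Let $G$ be the directed multigraph whose vertices are the compartments on no circuit. For each item on no circuit, $G$ has an arc from the compartment of this item in $N$ to its compartment in $N'$. Each vertex $s$ has out-degree $d^+(s)\geq 1$ and in-degree $d^-(s)\geq 1$. We move the items of $G$ along their arcs, one weak component at a time, so that each item is taken from a crowded compartment.

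Suppose that $d^+=d^-$ throughout the component. As the component does not come from a circuit, it has a vertex of out-degree at least two. Follow an Euler tour from this vertex. Whenever an item has been taken out and not yet put down, the starting vertex holds one item fewer than initially, and every other vertex holds as many as initially. So no compartment is empty.

Otherwise, the arcs of the component can be partitioned into directed trails such that exactly $\max\{0,d^+(s)-d^-(s)\}$ trails start at each vertex $s$. Follow these trails one after another. Whenever an item has been taken out and not yet put down, the number of items in $s$ is at least $d^+(s)$ minus the number of trails that start at $s$. This is $\min\{d^+(s),d^-(s)\}\geq 1$.

Now omit the steps of the cycles in $F$, which do not change the placement. The item $h$ has no incoming arc in the link graph, so it has a step. Just before this step, do the following for each deadlock $s_0\to a_1\to s_1\to\dots\to a_\ell\to s_0$ with gate $s_0$. Move $h$ to $s_0$, and then move $a_1,\dots,a_\ell$, in this order, to their compartments in $N'$. Each $a_i$ is taken from a crowded compartment, and afterwards $s_0$ is crowded again, so that $h$ can leave. Hence (P2) holds. The items that are never moved are those in $F$ and those on trivial circuits, which gives (P3) and the bound on the number of steps.
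\end{proof}

\begin{lemma}\label{l:choice}
Let $C$ be an unmatched cycle of $N$ that has an unmatched parent or lies in a crowded compartment. Let $\mathcal D$ be a set of unmatched cycles of $N'$.
\begin{enumerate}[(i)]
\item If $|\mathcal D|\geq 3$, then $C$ can be matched with a member of $\mathcal D$ without creating a deadlock.
\item Suppose that $|\mathcal D|=2$ and both choices create a deadlock. Then each creates exactly one, and this deadlock does not contain the vertex $C$. Moreover, we can write $\mathcal D=\{D,E\}$ so that the link graph has paths from $C^0$ to $D^0$ and from $C^1$ to $E^1$, each containing at least two items.
\end{enumerate}
\end{lemma}

\begin{proof}
After $C$ has been matched, either $C$ or its predecessor has no incoming arc. So no new circuit contains the vertex $C$. For $t\in\{0,1\}$, let $P_t$ be the maximal path that starts at $C^t$ before $C$ is matched. A circuit that is created by matching $C$ with $D$ consists of one or both of $P_0$ and $P_1$, and each path it uses ends at a compartment of $D$. Summed over all choices of $D$, at most two circuits are therefore created. This proves (i). In (ii), each of the two deadlocks consists of a single path $P_t$, which must end at the compartment that is identified with $C^t$.
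\end{proof}

Exchanging $N$ and $N'$ reverses all arcs, so there is a symmetric statement for a cycle of $N'$.

\subsection{Networks with at most $n-2$ reticulations}
We build a complete matching in three stages. The first works upwards from the leaves for as long as there is a choice. It leaves one chain of cycles in each network. The second works down these chains and postpones a cycle whenever a deadlock threatens that we cannot pay for. The third matches the postponed cycles. Postponing changes the order of the cycles and so endangers (P1). However, the path that threatened to become a deadlock will force the critical steps to occur in a safe order.

\medskip
\noindent{\bf Stage 1.}
An unmatched cycle is {\em lowest} if it has no unmatched cycle as a child. A matching is {\em upward} if it is built by repeatedly matching a lowest cycle of $N$ with a lowest cycle of $N'$. In an upward matching, the parent of an unmatched cycle is unmatched. Let $p$ and $q$ be the current numbers of lowest cycles of $N$ and $N'$. Matching a lowest cycle can only make its parent lowest, so $p$ and $q$ never increase.

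\begin{lemma}\label{l:stage1}
Let $k\leq n-2$. For some $\varepsilon\in\{0,1\}$, we can replace $N$ by a level-$1$ network at distance at most $\varepsilon$ so that the following exist:
\begin{enumerate}[(i)]
\item an upward matching with $p=q=1$ and at most $2-\varepsilon$ deadlocks;
\item an item $h$ in a crowded compartment of $N$ that is a leaf or is matched before every pair that creates a deadlock.
\end{enumerate}
\end{lemma}

\begin{proof}
While $(p,q)\neq(1,1)$, match a pair of lowest cycles that creates the fewest deadlocks. At such a time, each network has at least two unmatched cycles. So a lowest cycle either has an unmatched parent or lies in the root compartment together with another cycle, and Lemma~\ref{l:choice} applies. Hence no deadlock is created if $p\geq 3$ or $q\geq 3$, and at most one is created otherwise.

We claim that no deadlock is created if the preceding pair was matched at the same value of $(p,q)$. By symmetry, we may assume $q=2$. Let $Z$ be the cycle that was matched last. As neither $p$ nor $q$ has dropped, $Z$ has a parent in each network, and both parents are now lowest. Let $C$ be the parent in $N$. The maximal path from the compartment of $C$ that contains $Z$ has no item other than $Z$, because the compartment of $Z$ in $N'$ has no outgoing arc. By Lemma~\ref{l:choice}(ii), $C$ can be matched without creating a deadlock. This proves the claim.

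Thus at most one deadlock is created at each of the values $(2,2)$, $(1,2)$, and $(2,1)$. At most two of these values occur.

To choose $h$, pause the process at the first time that $p\leq 2$ and $q\leq 2$. There is no deadlock yet. If a crowded compartment of $N$ contains a leaf or a matched cycle, take this item as $h$, set $\varepsilon=0$, and continue.

Otherwise, a crowded compartment of $N$ contains two unmatched cycles $H_1$ and $H_2$, and so $p=2$. Let $C$ be the lowest cycle among $H_1$ and its descendants. Move $H_2$ into $C^1$ by one CET, and set $\varepsilon=1$. The new network is level-$1$ and has $p=1$. The matching is still upward. It still has no deadlock, because a new arc can only end at the unmatched cycle $H_1$. The compartment $C^1$ is now crowded and contains a leaf or a matched cycle, which we take as $h$. Since $p=1$, the rest of the process creates at most one deadlock.
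\end{proof}

\noindent{\bf Stage 2.}
As $p=q=1$, the unmatched cycles form chains $C_1,\dots,C_m$ in $N$ and $D_1,\dots,D_m$ in $N'$. Here $C_1$ and $D_1$ lie in the root compartment, and each cycle is the parent of the next. Start with $i=j=1$ and, while $j\leq m$, perform the following round.
\begin{enumerate}[(a)]
\item If $C_i$ and $D_j$ lie in the same compartment, or if the link graph has no path from $D_j$ to $C_i$, match $C_i$ with $D_j$. Increase $i$ and $j$ by one.
\item Otherwise, if $j<m$, match $C_i$ with $D_{j+1}$. We call $D_j$ {\em postponed}, and we call the path from $D_j$ to its child $D_{j+1}=C_i$ the {\em guard} of $D_j$. Increase $i$ by one and $j$ by two.
\item Otherwise, end Stage 2 and leave $D_m$ unmatched.
\end{enumerate}
At the start of each round but the first, $C_{i-1}$ is matched with $D_{j-1}$. Let $F$ be the set of cycles that are matched in (a) and lie in the same compartment in both networks. Note that $C_1\in F$.

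\medskip
\noindent{\bf Stage 3.}
The remaining cycles of $N$ form a final segment of the chain. The remaining cycles of $N'$ are the postponed ones and possibly $D_m$. We match them as in the next lemma.

\begin{lemma}\label{l:stage23}
The remaining cycles can be matched so that Stages 2 and 3 together create at most $|F|+2$ deadlocks.
\end{lemma}

\begin{proof}
Consider a round that matches $C_i$ with $D_\ell$, where $i<m$. A new circuit that avoids both compartments of $C_i$ comes from a path from $D_\ell$ to $C_i$. In (b) there is no such path, since the parent of $D_\ell$ is unmatched. In (a) such a path can only give a trivial circuit. Furthermore, the compartment that contains the unmatched cycle $C_{i+1}$ is on no circuit. So the round creates at most one deadlock, and this deadlock contains the other compartment of $C_i$.

If such a deadlock is created and $\ell<m$, then this other compartment cannot contain the unmatched cycle $D_{\ell+1}$. Hence $C_{i+1}$ and $D_{\ell+1}$ lie in the same compartment, and the next round adds a cycle to $F$. Since always $i\leq\ell$, and since $C_1\in F$, the rounds with $\ell<m$ create at most $|F|-1$ deadlocks. It remains to show that Stage 3 and the round that matches $D_m$, if there is one, create at most three.

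Let $r$ be the number of cycles of $N$ that remain after Stage 2. If $r=0$, only one pair is concerned, and it creates at most three circuits. So let $r\geq 1$. Put $\eta=1$ if $D_m$ remains and $\eta=0$ otherwise. If $\eta=0$, the round that matched $D_m$ had $i<m$ and created at most one deadlock. It therefore suffices to create at most $2+\eta$ deadlocks in Stage 3.

If a postponed cycle $D=D_j$ has its child $D_{j+1}$ in $D^t$, then its guard shows that
\begin{equation}\label{eq:guard}
\text{a circuit contains the vertex $D$ if and only if it contains $D^t$.}
\end{equation}
So matching a postponed cycle creates at most two circuits, and matching any one remaining cycle creates at most $2+\eta$. This settles the case $r=1$.

Let $r\geq 2$. Match $C_m,C_{m-1},\dots$ in this order until two cycles of $N$ are left. By Lemma~\ref{l:choice}(i), this can be done without creating a deadlock. Call the two cycles that are left $B$ and $C$, where $C$ lies in $B^t$. If $C$ can be matched without creating a deadlock, we do so and are done.

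Otherwise, by Lemma~\ref{l:choice}(ii), we can name the two remaining cycles of $N'$ as $D$ and $E$ so that there are paths from $C^t$ to $D^t$ and from $C^{1-t}$ to $E^{1-t}$. Matching $C$ with $D$ would give a circuit that contains $D^t$ but not $D$. Matching $C$ with $E$ would give one that contains $E^{1-t}$ but not $E$. By~\eqref{eq:guard}, if $D$ is postponed, then its child in the chain lies in $D^{1-t}$, and if $E$ is postponed, then its child in the chain lies in $E^t$.

Match $C$ with $D$, which creates one deadlock, and then $B$ with $E$. Each circuit created by the last pair contains $B$, $B^t$, or $B^{1-t}$.
\begin{itemize}
\item If $E$ is postponed, a circuit through $B=E$ contains $B^t$ by~\eqref{eq:guard}.
\item If $D$ is postponed, a circuit through $B^t$ continues to $C=D$. By~\eqref{eq:guard}, it contains $C^{1-t}$, and hence also $E^{1-t}=B^{1-t}$.
\end{itemize}
At least $2-\eta$ of the cycles $D$ and $E$ are postponed. So the last pair creates at most $1+\eta$ circuits, as required.
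\end{proof}

\begin{theorem}\label{t:rooted}
If $1\leq k\leq n-2$, then $\Delta_r(n,k)\leq n+k+4$.
\end{theorem}

\begin{proof}
Carry out the three stages, with $N$, $\varepsilon$, and $h$ as provided by Lemma~\ref{l:stage1}. By Lemmas~\ref{l:stage1} and~\ref{l:stage23}, the complete matching has $\delta\leq |F|+4-\varepsilon$ deadlocks.

We first choose the gates. Let $Z$ be a deadlock, created when the cycle $C$ of $N$ was matched. If $Z$ contains a compartment of $C$, we take this compartment as the gate. In Stage 1 this is always the case. Otherwise, $Z$ contains the vertex $C$, and we take its predecessor, which is the compartment in which $C$ lies in $N$. If $h$ is a cycle, then every gate other than the root compartment thus belongs to a cycle that is matched later than $h$.

No gate lies on a guard. Indeed, a guard that is defined when $C$ is matched, or later, starts at a cycle that is still unmatched when $Z$ already exists. So it lies in a different component from $Z$. A guard that was defined earlier ends at a cycle other than $C$. At that time, $C$ had no outgoing arc and its compartments had no incoming arc. So this guard contains neither $C$, nor the predecessor of $C$, nor a compartment of $C$.

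The cycles in $F$ belong to the chain, so they differ from $h$ and lie in different compartments. Apply Lemma~\ref{l:schedule}. A compartment on a guard is only ever occupied by its two neighbors on the guard. By (P2), its successor leaves it only after its predecessor has arrived. Moreover, $h$ lies on no guard, as it has no incoming arc and is not postponed. Following the guard, we conclude that
\begin{equation}\label{eq:order}
\text{each postponed cycle $D_j$ is moved before $D_{j+1}$.}
\end{equation}

We now verify (P1) for an arbitrary placement in the sequence. Each item other than $h$ is in its compartment of $N$ or of $N'$. The cycle $C_1$ is in the root compartment. We claim that, for $i\geq 2$, the parent or the grandparent of $C_i$ is some $C_\ell$ with $\ell<i$. This is clear if $C_i$ is in its compartment of $N$. Otherwise, there are three cases.
\begin{itemize}
\item If $C_i$ was matched in (a), then its parent is $C_{i-1}$.
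\item If $C_i$ was matched in (b), then its parent is a postponed cycle. By~\eqref{eq:order}, this cycle has already been moved, and so its parent is $C_{i-1}$.
\item If $C_i$ was matched in Stage 3, then its parent was matched in Stage 2 and has a smaller index.
\end{itemize}
So (P1) holds for $C_1,\dots,C_m$. A cycle that was matched in Stage 1 lies in the root compartment or has a parent that was matched later. By the choice of the gates, this includes $h$. Hence (P1) holds for all cycles, and therefore for all items.

By Lemma~\ref{l:plan}, the two original networks have distance at most $\varepsilon+n+k-|F|+\delta\leq n+k+4$.
\end{proof}

\subsection{Networks with $n-1$ reticulations}
If $k=n-1$, one side compartment may be empty. A deadlock that contains a side compartment then costs nothing, and we obtain a bound that will turn out to be exact.

\begin{theorem}\label{t:full}
If $k=n-1$, then $\Delta_r(n,k)\leq 2k=n+k-1$.
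\end{theorem}

\begin{proof}
In both networks, each compartment contains exactly one item. First match the two cycles in the root compartment. Every other cycle has {\em kind} $0$ or $1$, according to whether it lies in a side or a sink compartment. Call an unmatched cycle {\em available} if its parent is matched. Until the matching is complete, match an available cycle of $N$ with an available cycle of $N'$, using the first of the following rules that applies.
\begin{enumerate}
\item[(R1)] Choose two cycles in the same compartment.
\item[(R2)] Choose two cycles with the same parent.
\item[(R3)] Choose two cycles of different kinds.
\item[(R4)] Choose any two cycles.
\end{enumerate}
Let $r_i$ be the number of applications of the $i$th rule. In the end, every vertex of the link graph is on a circuit. Call a deadlock {\em bad} if all its compartments are sink compartments. We show that there are at most $r_1$ bad deadlocks.

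For a cycle $C$, let $c$ and $c'$ be the numbers of its children that are cycles in $N$ and in $N'$. Let $b$ be the number of applications of (R1) to its children, and put $w(C)=2+2b-c-c'$. Then
\[
\sum_C w(C)=2k+2r_1-2(k-1)=2r_1+2.
\]
Up to exchanging $c$ and $c'$, the possible values are as follows, where the two columns with $(1,1)$ are distinguished by the rule that matches the two children.
\[
\begin{array}{c|ccccccc}
(c,c') & (0,0) & (0,1) & (0,2) & (1,1),\ \text{(R1)} & (1,1),\ \text{(R2)} & (1,2) & (2,2)\\ \hline
w(C) & 2 & 1 & 0 & 2 & 0 & 1 & 2
\end{array}
\]
Call $C$ a {\em fork} if $\{c,c'\}=\{0,2\}$, and let $g$ be the number of forks. The cycle that is matched last has $c=c'=0$ and weight two. So at most $2r_1+1$ cycles have positive weight, and
\begin{equation}\label{eq:count}
k\leq 2r_1+1+r_2+g.
\end{equation}

Next we show that $g\leq r_3$. When a fork is matched, it makes one cycle of each kind available, and neither of these is matched by (R1) or (R2). Cut the process into intervals immediately before each application of (R4). At the end of an interval, one of the two kinds has no available cycle in either network. So, for each fork that is matched in the interval, its child of this kind is matched in the same interval by (R3). Each application of (R3) uses only one cycle of this kind, and thus $g\leq r_3$.

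A cycle that is matched by (R2) or (R3) lies in a sink compartment in one network and in a side compartment in the other. This sink compartment is therefore on no bad deadlock. Different applications give different sink compartments, because (R1) is applied to every sink compartment that contains a cycle in both networks. By~\eqref{eq:count}, at most $k-r_2-r_3\leq 2r_1+1$ compartments lie on bad deadlocks. Each deadlock has at least two compartments, so at most $r_1$ deadlocks are bad.

Let $h$ be the leaf that lies, in $N$, in the side compartment of the cycle matched last. Consider in turn the deadlocks that are not bad, and also the circuit of $h$ if it is trivial. Each of them contains a side compartment, since the root compartment is on a trivial circuit. Starting from this side compartment, move the items in their order on the circuit to their compartments in $N'$. Only the starting compartment is ever empty, and the last step refills it. Just before the step of $h$, use $h$ to resolve all bad deadlocks as in the proof of Lemma~\ref{l:schedule}, at the cost of one extra step each.

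Properties (P2) and (P3) hold by construction. Property (P1) holds because, in both networks, parents are matched before their children. Of the $2k+1$ items, the cycle in the root compartment and the $r_1$ cycles matched by (R1) are never moved. So the plan has at most $(2k+1)-(r_1+1)+r_1=2k$ steps, and Lemma~\ref{l:plan} completes the proof.
\end{proof}

\section{Diameter of semi-directed level-$1$ networks}\label{sec:semi}
\subsection{Bounds for all numbers of reticulations}
We can now state our main theorem.

\begin{theorem}\label{t:main}
For all $1\leq k\leq n-1$,
\[
n+k-1\leq\Delta_s(n,k)\leq\Delta_r(n,k)\leq n+k+4.
\]
If $k=n-1$, then both diameters are equal to $n+k-1$.
\end{theorem}

Only the lower bound is still missing. Consider a semi-directed almost level-$1$ network. A {\em side vertex} is a vertex on a cycle that is not a reticulation. A {\em terminal} is a leaf, a reticulation, or a side vertex. Each terminal is incident with exactly one cut edge. A {\em connection} is a path of cut edges between two distinct terminals. Along a sequence of CETs, we identify each cycle by its reticulation.

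\begin{lemma}\label{l:survive}
Suppose that a CET deletes the edge $e$. Then every connection that does not contain $e$ {\em survives}, that is, it becomes a connection between the same two terminals. Edge-disjoint connections that survive remain edge disjoint.
\end{lemma}

\begin{proof}
Let $u$ be the suppressed vertex. If $u$ is a terminal, then $e$ is its only cut edge. So a connection that avoids $e$ either avoids $u$ or uses both other edges at $u$. Suppressing $u$ therefore shortens at most one member of an edge-disjoint family of such connections. Subdividing an edge lengthens at most one member. Neither operation changes the ends of these connections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The upper bounds follow from Lemma~\ref{l:partner} and Theorems~\ref{t:rooted} and~\ref{t:full}.

For the lower bound, fix $x\in X$ and partition $X\setminus\{x\}$ into non-empty sets $X_1,\dots,X_k$. We define two rooted level-$1$ networks.
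\begin{itemize}
\item The first has cycles $C_1,\dots,C_k$. The cycle $C_1$ is alone in the root compartment, $C_{i+1}$ is alone in $C_i^1$ for $i<k$, and $x$ is alone in $C_k^1$. The items of $C_i^0$ are the leaves in $X_i$, and each of them is adjacent to a vertex of $C_i$.
\item The second has cycles $D_1,\dots,D_k$. The cycle $D_1$ is alone in the root compartment, $D_{i+1}$ is alone in $D_i^0$ for $i<k$, and $x$ is alone in $D_k^0$. The items of $D_i^1$ are the leaves in $X_i$, in an arbitrary shape.
\end{itemize}
Let $N_s$ and $N_s'$ be their semi-directed networks. The network $N_s$ has $n+k-1$ cut edges, and each is a connection. It joins a reticulation to a side vertex, a reticulation to $x$, or a side vertex to a leaf other than $x$. In contrast, a connection of $N_s'$ joins two side vertices, a side vertex to $x$, a reticulation to a leaf other than $x$, or two leaves. So none of the $n+k-1$ connections of $N_s$ survives a sequence of CETs that ends at $N_s'$. By Lemma~\ref{l:survive}, each CET destroys at most one of them. Hence $d(N_s,N_s')\geq n+k-1$.
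\end{proof}

\subsection{Networks with one or two reticulations}
The next theorem shows that the lower bound is also attained for $k=1$, and that it is not attained in general.

\begin{theorem}\label{t:small}
We have $\Delta_s(n,1)=n$ for all $n\geq 2$, and $\Delta_s(n,2)=n+2$ for all $n\geq 4$.
\end{theorem}

\begin{proof}
The case $n=2$ is part of Theorem~\ref{t:main}. So let $k\in\{1,2\}$ and $k\leq n-2$.

Each semi-directed level-$1$ network with a cycle has a level-$1$ rooted partner in which a cycle is alone in the root compartment. To see this, take any level-$1$ rooted partner and a cycle $C$ in its root compartment. Suppose that this compartment is crowded, and let $t$ be the neighbor of $\rho$. Subdivide an edge leaving the source of $C$ with a vertex $t'$, reverse the path from $t$ to $t'$, replace $(\rho,t)$ by $(\rho,t')$, and suppress $t$.

Take such partners of two given networks. Match the cycles in the root compartment and, if $k=2$, also the other two cycles. One of the other $2k$ compartments is crowded in the first network. It contains a leaf $h$ and lies on no circuit. So at most $2k-1$ compartments lie on deadlocks, and there are at most $k-1$ deadlocks. Apply Lemma~\ref{l:schedule} with arbitrary gates and with $F$ consisting of the cycle in the root compartment. This cycle is always the parent of the second cycle, if there is one, so (P1) holds. Lemmas~\ref{l:partner} and~\ref{l:plan} give $\Delta_s(n,k)\leq n+2k-2$. By Theorem~\ref{t:main}, it remains to prove that $\Delta_s(n,2)\geq n+2$.

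Let $x_1,x_2\in X$ be distinct, and let $A=X\setminus\{x_1,x_2\}$. We define $N_s$ and $N_s'$ by rooted partners in which $C_1$ and $D_1$, respectively, are alone in the root compartment. The other compartments have the following contents:
\[
\begin{array}{lllll}
N_s: & C_1^0=\{x_1\}, & C_1^1=\{C_2\}, & C_2^0=\{x_2\}, & C_2^1=A;\\[2pt]
N_s': & D_1^0=\{D_2\}, & D_1^1=\{x_1\}, & D_2^0=A, & D_2^1=\{x_2\}.
\end{array}
\]
In $N_s'$, each leaf in $A$ is adjacent to a vertex of $D_2$. Thus $N_s'$ has exactly $n+1$ connections, each of them a single edge. They join $x_i$ to the reticulation of $D_i$ for $i\in\{1,2\}$, each leaf in $A$ to a side vertex of $D_2$, and a side vertex of $D_1$ to one of $D_2$. In $N_s$, no connection joins $x_i$ to a reticulation, a leaf in $A$ to a side vertex, or two side vertices.

Assume that at most $n+1$ CETs transform $N_s$ into $N_s'$ through level-$1$ networks. Apply Lemma~\ref{l:survive} to the reversed sequence. Each of its CETs must destroy one of the $n+1$ connections of $N_s'$. In the forward direction, this means that the edge added by each CET lies on a connection that survives to the end. We call this the {\em permanent} connection of the CET. It never joins two leaves.

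Let $P$ be the connection of $N_s$ between the reticulation $r$ of $C_1$ and a side vertex $s$ of $C_2$. It is a single edge, and it does not survive to the end. Consider the first CET that deletes an edge $e$ of $P$, and call the CETs before it {\em early}. The edge $e$ is not incident with $r$. So, at that time, the neighbor $y$ of $r$ on $P$ is an interior vertex of $P$, and $y$ was created by an early CET $\theta$ that subdivided $P$.

The pruned part of $\theta$ contains neither cycle. Hence the permanent connection of $\theta$ runs from a leaf to $y$, and then along $P$ to $r$ or to $s$. It cannot run to $s$, because it would then contain $e$. So it joins $r$ to $x_i$ for some $i\in\{1,2\}$. Consequently, $C_1$ ends up as $D_i$. For both values of $i$, this means that $C_i$ ends up as $D_1$.

Let $S$ be the set of leaves that currently have a connection to a side vertex of $C_i$ other than $s$. As long as $P$ survives, $S$ is non-empty. Indeed, $C_1$ is not a loop, and $C_2$ has length at least three because it lies below $r$ in every rooted partner. Initially $S=\{x_i\}$, and after $\theta$ we have $x_i\notin S$. So some early CET adds a leaf to $S$.

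The pruned part of an early CET contains both cycles or neither, and in the former case $S$ does not change. So the CET that adds a leaf to $S$ prunes a tree. Its permanent connection joins a leaf of this tree to another leaf or to a side vertex of $C_i$. But $C_i$ ends up as $D_1$, and $N_s'$ has no such connection. This contradiction shows that $d(N_s,N_s')\geq n+2$.
\end{proof}

\subsection{The need for almost level-$1$ networks}
Our last result shows that the relaxed definition of the distance for $k=n-1$ is necessary. The case $n=2$ appears in~\cite[Section 5.1]{LW}.

\begin{proposition}\label{p:disconnected}
If all intermediate networks must be level-$1$, then the semi-directed level-$1$ networks on $X$ with $n-1$ reticulations fall into at least $n$ connected components under CET.
\end{proposition}

\begin{proof}
In a level-$1$ rooted partner of such a network, each compartment contains one item. So the semi-directed network has one $2$-cycle, all its other cycles have length three, and every vertex that is not a leaf lies on a cycle. Say that a vertex is {\em under} a reticulation $r$ if the cut edge at $r$ separates it from $r$, and call it {\em free} if it is under no reticulation. The vertices of the $2$-cycle are free. Exactly one leaf $x$ is free, namely the one that is reached from the $2$-cycle through side compartments only. Any element of $X$ can play this role. So it suffices to show that $x$ stays free under a CET between two such networks.

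Let the CET replace $\{u,v\}$ by $\{u',v\}$. Whether $x$ is under $r$ can only change if $x$ is in the pruned part and $r$ is not. In this case, $u$ is not under $r$, because $x$ is not. The vertex $u'$ lies on a cycle, and no $4$-cycle is created. So $u'$ subdivides an edge of the cycle that contained $u$ or an edge of the original $2$-cycle. In both cases, $u'$ is not under $r$, and hence neither is $x$.
\end{proof}

Together with~\cite[Theorem 5.1]{LW}, this gives the exact range of connectedness.

\begin{corollary}
For $n\geq 2$ and $0\leq k\leq n-1$, the space of semi-directed level-$1$ networks on $X$ with $k$ reticulations is connected under CET if and only if $k\leq n-2$.
\end{corollary}

\section{Concluding remarks}\label{sec:conclusion}
We have shown that the CET diameter of the semi-directed, and of the rooted, level-$1$ networks with $n$ leaves and $k\geq 1$ reticulations lies between $n+k-1$ and $n+k+4$. The proofs of the upper bounds are constructive and yield the sequences in polynomial time. For semi-directed networks, we have found the exact diameter when $k\in\{1,2,n-1\}$.

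For $3\leq k\leq n-2$, our bounds leave six possible values, and we have not determined which one is correct. We do not claim that the constant $4$ is optimal. Theorem~\ref{t:small} shows that $\Delta_s(n,k)-n-k$ is not the same for all $k$. The obstruction used there relies on there being only two cycles, and it would be interesting to know whether $\Delta_s(n,k)=n+k-1$ for all sufficiently large $k$.

\end{document}
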